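\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\diag}{diag}

\title{The cut-off resolvent typically grows almost exponentially\\ when an obstacle traps a stable ray}
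\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outside a smooth sound-soft obstacle in $\R^n$, $n\ge2$, the norm of the cut-off resolvent at wavenumber $k$ is at most $C\re^{\alpha k}$, by a theorem of Burq. This rate is attained in separable geometries. For a general stable (elliptic) periodic ray between analytic reflectors, the known lower bounds are of the form $\exp(\alpha k^q)$ with $q$ bounded away from $1$. We show that the worst case is the typical case, up to a logarithm. In every dimension, and for almost every choice of the curvatures at the reflection points of an elliptic ray between analytic reflectors, the norm exceeds $\exp(k/(\log k)^{4n+17})$ along a sequence of wavenumbers with bounded gaps. The same growth, along some sequence, is Baire generic among $C^\infty$ obstacles with an elliptic ray. When the ray has two reflections, a generic $C^\infty$ obstacle exceeds any prescribed subexponential rate.
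\end{abstract}

\noindent\textbf{Key words.} Helmholtz equation, resolvent, elliptic trapping, quasimode, Gaussian beam

\smallskip
\noindent\textbf{AMS subject classifications.} 35J05, 35P25, 35A27, 81Q20, 78A45

\section{Introduction}

Let $\Gamma\subset\R^n$, $n\geq2$, be a compact obstacle whose complement $\Omega$ is connected. For $k>0$ and $f\in L^2(\Omega)$ with bounded support, write $R(k)f$ for the unique outgoing solution of
\[
\Delta u+k^2u=-f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
the boundary condition meaning that $u$ is locally in $H^1_0(\Omega)$. Put $R_\Gamma:=\max_{x\in\Gamma}|x|$. For $R>R_\Gamma$ let $\chi_R$ be the indicator function of $\Omega\cap B_R$, where $B_R:=\{|x|<R\}$. We study the norm of the cut-off resolvent,
\[
C_{k,R}:=\|\chi_RR(k)\chi_R\|_{L^2(\Omega)\to L^2(\Omega)} .
\]

\subsection{The question we address}

Chandler-Wilde and Sadeghi \cite{CS} ask how large $C_{k,R}$ can be as $k\to\infty$, and prove that for rough obstacles there is no limit. For $C^\infty$ obstacles there is one: Burq \cite{Burq} showed that
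\begin{equation}\label{eq:burq}
C_{k,R}\le C\re^{\alpha k},\qquad k\ge1,
\end{equation}
for some $C,\alpha>0$. A cavity whose walls are arcs of an ellipse attains this rate \cite{Betcke}, but the proof rests on separation of variables, which almost any change of the walls destroys. The stable ray along the minor axis, on the other hand, survives all small changes. Our question is:
\begin{equation}\label{eq:Q}
\text{Is growth like \eqref{eq:burq} exceptional, or is it the normal effect of a stable ray?}
\end{equation}

\subsection{Discussion of previous work}

The survey in \cite[\S1.2]{CS} describes how $C_{k,R}$ depends on the trapped rays. We recall only what concerns stable rays.

Gaussian beams along a stable periodic ray go back to Babich and Lazutkin \cite{BL} and Ralston \cite{Ralston}. They are approximate solutions whose errors are smaller than any power of $k$. For obstacles, Popov \cite{Popov91} obtained superalgebraic growth of $C_{k,R}$ from certain elliptic rays. When the boundary is analytic near the reflection points, Cardoso and Popov \cite{CP} proved, under a Diophantine condition, that
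\begin{equation}\label{eq:CP}
C_{k_j,R}\ge \exp(\alpha k_j^q)
\end{equation}
along a sequence $k_j\to\infty$, for $q$ in a range that is bounded away from $1$. This is the closest earlier result to ours; see also \cite{Popov00} for quasimodes on KAM tori. The restriction on $q$ is inherent in the method, which truncates a formal series whose terms grow like a power of a factorial because of small divisors. The examples known to us with $q=1$ all use separation of variables or a symmetry.

Growth of this kind can occur only at a thin set of wavenumbers. Lafontaine, Spence and Wunsch \cite{LSW} proved that $C_{k,R}$ is polynomially bounded outside a set of $k$ of arbitrarily small measure.

\subsection{Our main results}

Put $d:=n-1$. Let $x_1,\dots,x_p$, $p\ge2$, be distinct points, indexed cyclically. Let $\ell_j$ and $e_j$ be the length and unit direction of $[x_j,x_{j+1}]$, and put $\ell:=\sum_j\ell_j$. Assume that $e_j\neq e_{j-1}$, and let $\bn_j:=(e_j-e_{j-1})/|e_j-e_{j-1}|$.

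\begin{definition}[Elliptic ray]\label{def:ray}
The closed polygon $x_1\dots x_p$ is a \emph{ray} of $\Gamma$ if its open sides lie in $\Omega$ and, near each $x_j$, $\Gamma$ coincides with
\[
\{x_j+\sigma+t\bn_j:\ \sigma\perp\bn_j,\ t\le g_j(\sigma)\},
\]
where $g_j$ is smooth and $g_j(\sigma)=Q_j(\sigma)+O(|\sigma|^3)$ for a quadratic form $Q_j$. We call the graph $\Sigma_j$ of $g_j$ the $j$th \emph{mirror}. Given the points, the linearised Poincar\'e map $P$ of the ray depends only on the curvatures $Q:=(Q_1,\dots,Q_p)$. The ray, or $Q$, is \emph{elliptic} if $P$ has $2d$ distinct eigenvalues $\re^{\pm\ri\omega_1},\dots,\re^{\pm\ri\omega_d}$ on the unit circle.
\end{definition}

The elliptic $Q$ form an open subset of a finite-dimensional space, and ``almost every'' refers to Lebesgue measure on that space. Our main result answers \eqref{eq:Q}.

\begin{theorem}\label{thm:main}
Fix $x_1,\dots,x_p$. For $Q$ in an open set of elliptic curvatures, let $g_j(\sigma,Q)=Q_j(\sigma)+O(|\sigma|^3)$ be real-analytic in $(\sigma,Q)$ near $\sigma=0$. Then the following holds for almost every such $Q$. If $x_1\dots x_p$ is a ray of $\Gamma$ with mirrors given by the $g_j(\cdot,Q)$, then there are wavenumbers $k_l=2\pi l/\ell+O(1)$, $l\in\N$, such that, for every $R>R_\Gamma$,
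\begin{equation}\label{eq:main}
C_{k_l,R}\ \ge\ \exp\left(\frac{k_l}{(\log k_l)^{4n+17}}\right)\qquad\text{for all sufficiently large }l .
\end{equation}
\end{theorem}

In particular \eqref{eq:CP} holds for every $q<1$. The terms of order three and higher in the $g_j$ are arbitrary, and nothing is assumed about $\Gamma$ away from the ray. We have not tried to optimise the power of the logarithm.

\begin{example}
Let $n=2$, and let $\Gamma$ contain two concave circular mirrors, of radii $r_1$ and $r_2$, that face each other at distance $a$. The ray along their common axis is elliptic when $0<(1-a/r_1)(1-a/r_2)<1$, which is the stability condition for a laser resonator. Theorem \ref{thm:main} gives \eqref{eq:main} for almost every pair $(r_1,r_2)$ in this range.
\end{example}

Now let $\cO$ be the set of obstacles that are closures of bounded open sets with $C^\infty$ boundary. Writing nearby boundaries as normal graphs gives $\cO$ the $C^\infty$ topology, in which it is a Baire space. Let $\cO_{\rm ell}$ consist of the obstacles that have an elliptic ray, and $\cO_2$ of those that have an elliptic ray with $p=2$. Both sets are open. Near a member of $\cO_2$ the full exponential rate occurs, and it does so at every large wavenumber.

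\begin{theorem}\label{thm:every}
Let $\Gamma\in\cO_2$ and $R>R_\Gamma$, and let $\mathcal U$ be a neighbourhood of $\Gamma$ in $\cO$. There is $c>0$ such that, for every sufficiently large $k$, some obstacle in $\mathcal U$ has $C_{k,R}\ge\re^{ck}$.
\end{theorem}

The two theorems describe generic smooth obstacles, with no assumption of analyticity.

\begin{corollary}\label{cor:generic}
{\rm(i)} For every $\Gamma$ in a residual subset of $\cO_{\rm ell}$ and every $R>R_\Gamma$, the inequality in \eqref{eq:main} holds along some unbounded sequence of wavenumbers. Hence, by \eqref{eq:burq},
\[
\limsup_{k\to\infty}\frac{\log\log (2+C_{k,R})}{\log k}=1 .
\]
{\rm(ii)} Let $\varepsilon(k)>0$ tend to zero as $k\to\infty$, however slowly. For every $\Gamma$ in a residual subset of $\cO_2$ and every $R>R_\Gamma$, we have $C_{k,R}\ge\re^{\varepsilon(k)k}$ along some unbounded sequence.
\end{corollary}

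The lower bounds come from compactly supported quasimodes, so they also give resonances correspondingly close to the real axis, by the theorem of Tang and Zworski \cite{TZ}, \cite[\S7.3]{DZ}.

\begin{remark}[The method and its sources]
We do not sum the divergent series behind \eqref{eq:CP}. We put the monodromy of the ray into normal form only to order about $\log k$. This makes it diagonal, up to a large negative power of $k$, on all transverse modes of degree at most $N\approx k/(\log k)^{4n+16}$. We then solve the equations for all these modes \emph{exactly}. The divisors that appear are not the classical ones, $\re^{\ri\omega\cdot m}-1$, but their quantum counterparts, which depend on $k$. There are only polynomially many of them, so for almost every $Q$ they all exceed a fixed negative power of $k$. The remaining error vanishes to order $N$ in the transverse variable, and is therefore of size $\re^{-N}$.

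We use the analytic calculus of Boutet de Monvel and Kr\'ee \cite{BK} and Sj\"ostrand \cite{Sj}. Normal forms of monodromy operators appear in \cite{CP,IS}, and estimates for quantum normal forms of high order in \cite{BGP}. Solving exactly around a non-resonant mode is familiar from the theory of periodic Schr\"odinger operators \cite{FKT}. Varying a parameter to separate quasi-eigenvalues is an idea from \cite{Hassell,GH}.
\end{remark}

\subsection{Further questions}

\paragraph{Question 1.} We do not remove the logarithm from \eqref{eq:main}. Can it be removed? When $n=2$, invariant circles separate the phase space, which suggests that it can. When $n\ge3$, Arnold diffusion suggests that some loss is real.

\paragraph{Question 2.} The null set in Theorem \ref{thm:main} is not explicit. Does a Diophantine condition on $\omega$ alone imply \eqref{eq:CP} for every $q<1$?

\subsection{Outline of the paper}

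Section \ref{sec:prelim} contains the passage from quasimodes to lower bounds, a lemma on the dependence of $\omega$ on $Q$, and a calculus of Gaussian kernels. In \S\ref{sec:mono} we reduce the boundary conditions along the ray to one equation for a monodromy kernel. We put this kernel into normal form in \S\ref{sec:nf}, and bound the divisors in \S\ref{sec:div}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and Theorem \ref{thm:every} and Corollary \ref{cor:generic} in \S\ref{sec:smooth}.

\section{Preliminaries}\label{sec:prelim}

Positive constants $c,C$ may change from line to line. Dot products of complex vectors are bilinear, and $|m|:=\sum_a|m_a|$ for $m\in\Z^d$.

\subsection{Quasimodes}

Let $u\neq0$ be supported in $B_R$, in a region where $\partial\Omega$ is smooth. Suppose that $u$ is smooth up to $\partial\Omega$ and vanishes there. Then $u=-R(k)(\Delta+k^2)u$ for every $k>0$. For complex $k$ with $|\Ima k|<\Rea k$ we deduce that
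\begin{equation}\label{eq:quasi}
\|(\Delta+k^2)u\|_{L^2}\le\epsilon\|u\|_{L^2}\quad\Longrightarrow\quad C_{\Rea k,R}\ge(3\epsilon)^{-1}.
\end{equation}
Indeed, $\int\bar u\,\Delta u$ is real, so $|\Ima k^2|\le\epsilon$, and hence $|k^2-(\Rea k)^2|\le2\epsilon$.

\subsection{The dependence of the angles on the curvatures}

\begin{lemma}\label{lem:sub}
Outside a null set of elliptic $Q$, the locally defined analytic map $Q\mapsto\omega$ is a submersion.
\end{lemma}

\begin{proof}
Identify the spaces $e_j^\perp$ with $\R^d$ by unfolding the ray. Then
\[
P=\begin{pmatrix}O&0\\0&O\end{pmatrix}P_p\cdots P_1,\qquad
P_j=\begin{pmatrix}I&0\\A_j&I\end{pmatrix}\begin{pmatrix}I&\ell_jI\\0&I\end{pmatrix},
\]
where $O$ is a fixed orthogonal matrix and the symmetric matrix $A_j$ is the image of $Q_{j+1}$ under a linear bijection. Let $c_i$ denote the $i$th elementary symmetric function of the eigenvalues of a matrix. Replace each $A_j$ by $sA_j$ and let $s\to\infty$. Then $s^{-p}P$ tends to a block triangular matrix with diagonal blocks $0$ and $\ell_1\cdots\ell_p\,OA_p\cdots A_1$. Hence
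\[
s^{-pi}c_i(P)\to c_i(\ell_1\cdots\ell_p\,OA_p\cdots A_1),\qquad 1\le i\le d,
\]
as polynomials in $(A_1,\dots,A_p)$. Every real square matrix is a product of two real symmetric matrices \cite{Bosch}, and $p\ge2$. So the limiting map is onto $\R^d$, and by Sard's theorem it has rank $d$ somewhere. The polynomial map $Q\mapsto(c_1(P),\dots,c_d(P))$ therefore has rank $d$ somewhere, and so almost everywhere. Near an elliptic $Q$ it factors smoothly through $\omega$.
\end{proof}

\subsection{Analytic symbols}

Let $\nu$ be a large real parameter. A \emph{symbol} is a function $a(\alpha;\nu)$, holomorphic for $\alpha$ in a fixed complex neighbourhood of $0$, for which there are holomorphic $a_j$ with
\begin{equation}\label{eq:symbol}
|a_j|\le C^{j+1}j!,\qquad \Big|a-\sum_{j<J}a_j\nu^{-j}\Big|\le C^{J+1}J!\,\nu^{-J},\qquad j,J\ge0 .
\end{equation}
It is \emph{elliptic} if $a_0(0)\ne0$. Every sequence $(a_j)$ satisfying the first bound belongs to some symbol. We write $F\equiv F'$ if $F-F'=O(\re^{-c\nu})$ on a fixed complex neighbourhood of $0$. If $\Phi(0)=0$, and the symbols $a$ and $a'$ have the same $a_j$, then $\re^{\nu\Phi}a\equiv\re^{\nu\Phi}a'$. We use two standard results.

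\begin{lemma}[{\cite{BK}, \cite[Chapters 1 and 2]{Sj}}]\label{lem:sj}
{\rm(a)} Let $\Phi(t,\alpha)$ be holomorphic near $0\in\C^r\times\C^{r'}$. Suppose that $\Phi=0$, $\partial_t\Phi=0$ and $\Rea\partial_t^2\Phi<0$ at the origin, and let $a$ be a symbol. For small $\delta>0$, and $\alpha$ near $0$,
\[
\nu^{r/2}\int_{t\in\R^r,\,|t|<\delta}\re^{\nu\Phi(t,\alpha)}a(t,\alpha;\nu)\rd t=\re^{\nu\Phi_c(\alpha)}b(\alpha;\nu),
\]
where $\Phi_c$ is the critical value of $\Phi(\cdot,\alpha)$ and $b$ is a symbol, given by the stationary phase expansion. If $a$ is elliptic, so is $b$.

{\rm(b)} An elliptic symbol $a(z,w;\nu)$, $z,w\in\C^d$, has an inverse symbol for the formal product
\begin{equation}\label{eq:wick}
a\,\#\,a'=\exp\big(\nu^{-1}\partial_{w'}\cdot\partial_{z'}\big)\,a(z,w')a'(z',w)\big|_{z'=z,\,w'=w}.
\end{equation}
\end{lemma}

Both statements allow holomorphic parameters. Their constants and neighbourhoods depend only on the domains, on the upper bounds for the phases and in \eqref{eq:symbol}, and on the lower bounds in the non-degeneracy assumptions. We call a family \emph{bounded} when these data are uniform. All the constructions below are uniform over bounded families.

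\subsection{Gaussian families and kernels}\label{sec:kernels}

Let $\beta_0(y,w):=-\frac12y\cdot y+\sqrt2\,y\cdot w-\frac12w\cdot w$. The functions $y\mapsto\re^{\nu\beta_0(y,w)}$, $w\in\C^d$, are the coherent states on $\R^d$. A \emph{frame} is a real linear symplectic map $\mathcal A$ of $T^*\R^d$. Its metaplectic operator takes $\re^{\nu\beta_0(\cdot,w)}$ to a constant multiple of $\re^{\nu\beta(\cdot,w)}$, where $\beta=\beta_{\mathcal A}$ is a quadratic form. We recall three facts \cite[Chapters 1 and 4]{Folland}.
\begin{itemize}
\item For real $y$, $\frac12|w|^2-\Rea\beta(y,w)$ is a positive definite form in $y-y(w)$, where $y(w)$ is real-linear in $w$.
\item If $\mathcal A$ is preceded by rotations of the $d$ coordinate planes through angles $\omega_a$, suitably oriented, then $\beta(y,w)$ becomes $\beta(y,\Lambda w)$, where $\Lambda=\diag(\re^{\ri\omega_a})$.
\item For a constant $c_\beta\neq0$, the Bargmann transform $\mathcal B\phi(z):=c_\beta\nu^{d/2}\int\re^{\nu\overline{\beta(y,\bar z)}}\phi(y)\rd y$ takes $\re^{\nu\beta(\cdot,w)}$ to $\re^{\nu z\cdot w}$, and $\phi(y)=(\nu/\pi)^d\int_{\C^d}\re^{\nu\beta(y,\bar v)}\mathcal B\phi(v)\re^{-\nu|v|^2}\rd v$.
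\end{itemize}

A \emph{Gaussian family} with frame $\mathcal A$ is a function $X(y,w)=\re^{\nu\Phi}a$, where $a$ is an elliptic symbol and $\Phi$ is holomorphic and equals $\beta_{\mathcal A}$ up to cubic terms. By the first fact,
\begin{equation}\label{eq:gauss}
|X(y,w)|\le C\exp\nu\big(\tfrac34|w|^2-c|y|^2\big)
\end{equation}
for small $w$ and small real $y$. This remains true for $|\Ima y|\le1/\nu$.

A \emph{kernel} is a function $K(z,w)=\re^{\nu\Phi}a$ of the same kind, in which the quadratic part of $\Phi$ is $z\cdot\Lambda w$ for a diagonal unitary $\Lambda$. Put $I_\Lambda:=\re^{\nu z\cdot\Lambda w}$ and $I:=\re^{\nu z\cdot w}$. If $X$ is a Gaussian family or a kernel, and $\delta$ is small, define
\begin{equation}\label{eq:comp}
(X\circ K)(y,w):=\Big(\frac\nu\pi\Big)^d\int_{|v|<\delta}X(y,\bar v)K(v,w)\re^{-\nu|v|^2}\rd v .
\end{equation}
By Lemma \ref{lem:sj}(a), this is again a Gaussian family or a kernel. Modulo $\equiv$, it does not depend on $\delta$.

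Give each variable weight $1$, and give $h:=1/\nu$ weight $2$. We call a kernel \emph{normalised} if $\Lambda$ is the identity and $a_0(0)=1$. It then has a formal expansion $\exp\nu\big(z\cdot w+\psi(z,w,h)\big)$ in which every term of $\psi$ has weight at least $3$. We call $\psi$ its \emph{exponent}.

\begin{lemma}\label{lem:group}
{\rm(a)} Modulo $\equiv$, the kernels form a group with identity $I$, which acts on the Gaussian families. Also $X\circ I_\Lambda\equiv X(y,\Lambda w)$ and $I_\Lambda\circ K\equiv K(\Lambda z,w)$.

{\rm(b)} Let $X$ and $X'$ be Gaussian families whose phases have quadratic parts $\beta(y,w)$ and $\beta(y,\Lambda w)$. Then $X'\equiv X\circ T$, where $T$ is a kernel with quadratic part $z\cdot\Lambda w$.
\end{lemma}

\begin{proof}
Factor out the quadratic phase of a Gaussian family or a kernel, and expand what remains by weight. Each weight contributes a polynomial. The stationary phase expansion is obtained by integrating these terms one at a time against the Gaussian, and the result determines the Taylor series of the new phase and of every coefficient of the new symbol. So an identity that holds for Gaussians times polynomials holds for our objects modulo $\equiv$. This gives associativity and the formulae involving $I_\Lambda$. It also shows that, formally, $(Ia)\circ(Ia')=I\,(a\,\#\,a')$.

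The phase of a kernel generates the holomorphic symplectic map $(\partial_w\Phi,w)\mapsto(z,\partial_z\Phi)$, and composing kernels composes these maps. The inverse map has a generating function $\Phi'$ of the same form. Then $\re^{\nu\Phi'}\circ K=Ia$ for an elliptic symbol $a$, and Lemma \ref{lem:sj}(b) provides a left inverse of $K$. This proves (a).

For (b), apply $\mathcal B$ to $X$ and $X'$, integrating over a small ball only. This gives kernels $K$ and $K'$. By the inversion formula, $X\equiv\re^{\nu\beta}\circ K$ and $X'\equiv\re^{\nu\beta}\circ K'$. Take $T=K^{-1}\circ K'$.
\end{proof}

We shall also rescale. Suppose that $X$ is a Gaussian family or a kernel with large parameter $\kappa$, and $0<\varrho\le1$. Then $X_\varrho(y,w):=X(\varrho y,\varrho w)$ is an object of the same kind with large parameter $\nu=\kappa\varrho^2$, and these objects form a bounded family. Rescaling commutes with composition, modulo $\equiv$. It multiplies the terms of weight $i$ in an exponent by $\varrho^{i-2}$.

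\section{Proofs of the main results}

By Lemma \ref{lem:sub}, it is enough to prove Theorem \ref{thm:main} for almost every $Q$ near a point $Q^0$ at which $Q\mapsto\omega$ is a submersion. Near $Q^0$ we use analytic coordinates that include $\omega_1,\dots,\omega_d$.

\subsection{The monodromy kernel}\label{sec:mono}

Write $k=\kappa+\zeta$, where $\kappa$ is real and large and $\zeta$ lies in a small disc about a point $\zeta_0\in\C$. In this subsection the large parameter is $\kappa$. Let $s$ be arclength along the ray, with $s=s_j$ at $x_j$, so that $s_1=0$ and $s_{p+1}=\ell$. Near the $j$th side we write $x=x_j+y+(s-s_j)e_j$ with $y\perp e_j$. On $\Sigma_j$ we use the coordinate $\sigma$. Note that $e_{j-1}\cdot\sigma=e_j\cdot\sigma$.

\begin{proposition}\label{prop:mono}
There are exact solutions $G_j(\cdot,w)$ of $(\Delta+k^2)G_j=0$, $1\le j\le p$, with the following properties.
\begin{enumerate}
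\item[\rm(i)] Near the $j$th side, $\re^{-\ri\kappa s}G_j$ is a Gaussian family in $(y,w)$. It is holomorphic in $s$, and uniformly bounded as a family, for $s$ near $[s_j,s_{j+1}]$.
\item[\rm(ii)] The traces of $G_{j-1}$ and $G_j$ on $\Sigma_j$ are $\re^{\ri\kappa e_j\cdot\sigma}$ times Gaussian families in $(\sigma,w)$, up to unimodular constants. After removing the factor $\re^{\ri\kappa e_j\cdot\sigma}$,
\begin{equation}\label{eq:match}
G_{j-1}+G_j\equiv0\ \text{ on }\Sigma_j\quad(2\le j\le p),\qquad G_p\equiv-G_1\circ M\ \text{ on }\Sigma_1 .
\end{equation}
\item[\rm(iii)] Here $M=\mu\,\re^{\ri k\ell}\,I_\Lambda\circ M_0$, where $M_0$ is a normalised kernel, $\Lambda=\diag(\re^{\ri\omega_a})$, and $\mu=\mu(Q)\neq0$ does not depend on $\zeta$ or $\zeta_0$.
\end{enumerate}
The kernel $M_0$ and the number $\mu$ extend holomorphically, with uniform bounds, to complex $(Q,\zeta)$ near $(Q^0,\zeta_0)$.
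\end{proposition}

\begin{proof}
Describe the oriented lines near the first side by their position and direction at $s=0$. Since $P$ is elliptic, there is a frame $\mathcal A_1$, analytic in $Q$, for which $\mathcal A_1^{-1}P\mathcal A_1$ is a product of rotations through the angles $\omega_a$. Here we choose the signs of the $\omega_a$ appropriately. Transport $\mathcal A_1$ by the linearised billiard flow to obtain frames $\mathcal A_j$ at the start of each side. Let $\re^{\kappa\hat\beta_j(\cdot,w)}$ be, up to a factor independent of $w$, the semiclassical Fourier transform of $\re^{\kappa\beta_{\mathcal A_j}(\cdot,w)}$. Put
\[
G_j^0(x,w):=\kappa^{d/2}\re^{\ri ks_j}\int_{|\xi|<\delta}\exp\Big(\ri k\big(y\cdot\xi+(s-s_j)\sqrt{1-\xi\cdot\xi}\,\big)+\kappa\hat\beta_j(\xi,w)\Big)\rd\xi .
\]
This is a superposition of plane waves, and so an exact solution. Put the terms containing $\zeta$ into the symbol and apply Lemma \ref{lem:sj}(a). This gives (i) for $G^0_j$. The quadratic part of the phase is the one obtained on replacing $\sqrt{1-\xi\cdot\xi}$ by $1-\frac12\xi\cdot\xi$. So the frame at $s$ is the image of $\mathcal A_j$ under the linearised free flow. At $y=w=0$, the leading coefficient of the symbol depends on $\zeta$ only through the factor $\re^{\ri\zeta s}$.

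Now restrict $G^0_j$ to the mirror at either end of the side. We substitute analytic functions of $\sigma$ for $y$ and $s$. The linear term in $s$ produces the factor $\re^{\ri\kappa e_j\cdot\sigma}$. On the quadratic part of the phase, the effect is an invertible linear change of the variable $y$ and the addition of an imaginary quadratic form. These operations quantise the linearisation of the map that takes a line to its point of impact and its tangential momentum. So the trace is a Gaussian family, with the frame transported by that map.

Reflection preserves the point of impact and the tangential momentum. Hence the two traces on $\Sigma_j$ have the same frame for $2\le j\le p$. On $\Sigma_1$ their frames differ by $P$, so their quadratic phases are $\beta(\sigma,w)$ and $\beta(\sigma,\Lambda w)$.

Put $G_1:=G_1^0$. Using Lemma \ref{lem:group}(b), choose in turn $G_j:=G_j^0\circ T_j$, $2\le j\le p$, and then $M$, so that \eqref{eq:match} holds. Each $G_j$ is a superposition of exact solutions and satisfies (i). The scalar factors accumulate to $\mu\,\re^{\ri k\ell}$. All the data are analytic in $(Q,\zeta)$, which we carry along as holomorphic parameters in Lemma \ref{lem:sj}.
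\end{proof}

From now until \S\ref{sec:smooth} we fix $\zeta_0$ so that $\mu(Q^0)\re^{\ri\zeta_0\ell}=1$. For large $l\in\N$ we put
\begin{equation}\label{eq:param}
\kappa:=\frac{2\pi l}{\ell},\qquad L:=\lceil(d+8)\log l\rceil,\qquad \varrho:=L^{-2d-10},\qquad \nu:=\kappa\varrho^2 .
\end{equation}
Thus $\re^{\ri k\ell}=\re^{\ri\zeta\ell}$. We work with the rescaled objects, whose large parameter is $\nu$. No constant below depends on $l$.

\subsection{A normal form of logarithmic order}\label{sec:nf}

Consider polynomials in $(z,w,h)$ whose terms have weights between $3$ and $L$. We discard terms of higher weight whenever they arise, and use the norm
\[
\Big\|\sum b_{\alpha\gamma i}z^\alpha w^\gamma h^i\Big\|:=\sum|b_{\alpha\gamma i}|\,L^{|\alpha|+|\gamma|}.
\]
This norm is submultiplicative, and each first derivative in $z$ or $w$ has operator norm at most $1$. Call a polynomial \emph{diagonal} if it contains only terms with $\alpha=\gamma$. The polynomials of small norm are the exponents of a bounded family of normalised kernels.

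Suppose that a real point $Q^1$ near $Q^0$ satisfies
\begin{equation}\label{eq:dioph}
|\Lambda^m-1|\ge L^{-d-2},\qquad m\in\Z^d,\quad 0<|m|\le L .
\end{equation}
Let $\mathcal V$ be the complex polydisc with centre $Q^1$ and radius $L^{-d-4}$. On $\mathcal V$ we have $|\Lambda^m-1|\ge\frac12L^{-d-2}$ and $|\Lambda^m|\le2$ for the same $m$, when $l$ is large.

\begin{lemma}\label{lem:nf}
For large $l$ there are polynomials $b$ and $F$, holomorphic in $Q\in\mathcal V$ and in $\zeta$, such that $F$ is diagonal,
\begin{equation}\label{eq:bF}
\|b\|+\|F\|\le CL^{-d-5},
\end{equation}
and the kernels $B:=\re^{\nu(z\cdot w+b)}$ and $D:=\re^{\nu(z\cdot w+F)}$ have the following property. The exponents of $(M_0)_\varrho\circ B$ and of $I_\Lambda^{-1}\circ B\circ I_\Lambda\circ D$ agree up to and including weight $L$.
\end{lemma}

\begin{proof}
We first estimate the group law. Let $\psi*\psi'$ be the exponent of the composition of the kernels with exponents $\psi$ and $\psi'$. By \eqref{eq:wick}, it is the value at $t=1$, $z'=z$, $w'=w$ of the solution of
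\[
\partial_tV=h\,\partial_{w'}\cdot\partial_{z'}V+\partial_{w'}V\cdot\partial_{z'}V,\qquad V|_{t=0}=\psi(z,w',h)+\psi'(z',w,h).
\]
(This is the heat equation for $\re^{\nu V}$, written in the form used in \cite{Pol}.) Terms of weight above $L$ do not influence those of lower weight, so we may truncate. In the corresponding norm on polynomials in $(z,w,z',w',h)$, the right-hand side is at most $d(\|V\|+\|V\|^2)$. So the solution exists up to $t=1$, and is bounded and holomorphic in $(\psi,\psi')$, on a ball whose radius does not depend on $L$. The operator $\partial_{w'}\cdot\partial_{z'}$ annihilates the initial value. Hence
\[
\psi*\psi'=\psi+\psi'+\mathcal N(\psi,\psi'),
\]
where $\mathcal N$ vanishes to second order at $0$. By Cauchy's estimates, $\mathcal N$ is bounded by $C\epsilon^2$, and has Lipschitz constant at most $C\epsilon$, on the ball of small radius $\epsilon$.

Now let $\psi$ be the truncated exponent of $(M_0)_\varrho$. The logarithm of an elliptic symbol is a symbol. So, before rescaling, the coefficient of a monomial of weight $i$ containing $h^j$ is at most $C^ij!$. Since $j!\le L^j$,
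\[
\|\psi\|\le\sum_{i=3}^L(CL)^i\varrho^{i-2}\le CL^3\varrho=CL^{-2d-7}.
\]
The exponent of $I_\Lambda^{-1}\circ B\circ I_\Lambda$ is $b^\Lambda:=b(\Lambda^{-1}z,\Lambda w,h)$. We must therefore solve $\psi*b=b^\Lambda*F$, that is,
\begin{equation}\label{eq:homol}
(b^\Lambda-b)+F=\psi+\mathcal N(\psi,b)-\mathcal N(b^\Lambda,F).
\end{equation}
The map $b\mapsto b^\Lambda-b$ multiplies $z^\alpha w^\gamma h^i$ by $\Lambda^{\gamma-\alpha}-1$. Require $b$ to have no diagonal terms. Then the linear map of $(b,F)$ on the left of \eqref{eq:homol} has an inverse of norm at most $2L^{d+2}$. So \eqref{eq:homol} is a fixed point problem for a map of the ball \eqref{eq:bF} into itself, with Lipschitz constant $O(L^{-3})$. The fixed point depends holomorphically on the parameters.
\end{proof}

Since $F$ is diagonal, we can write
\begin{equation}\label{eq:Dm}
D(z,w)=\sum_{m\in\N_0^d}D_m\,\frac{\nu^{|m|}z^mw^m}{m!}.
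\end{equation}

\begin{lemma}\label{lem:eig}
We have $D_0=1+O(1/\nu)$. There is $c_0>0$ such that, for $|m|\le c_0\nu$, the number $D_m$ is non-zero and $|\log(D_m/D_0)|\le C\|F\|\,|m|$, with a branch of the logarithm that is holomorphic in $F$.
\end{lemma}

\begin{proof}
Regard $F$ as a function of $h$ and of $x_a=z_aw_a$. Its terms have weight at least $4$. So $D_0=\re^{\nu F(0,h)}=1+O(1/\nu)$, and $F(x,0)=O(|x|^2)$.

Let $F$ range over a small fixed ball of diagonal polynomials, and write $\re^{\nu F}=\sum_j\gamma_jx^j$, so that $|\gamma_j|\le\re^{\nu\|F\|}$. For $|m|\le c_0\nu$,
\[
D_m=\sum_{j\le m}\gamma_j\frac{m!}{(m-j)!}\,\nu^{-|j|}
=\Big(\frac\nu\pi\Big)^d\int_{|x|<\delta}\re^{\nu F(x,h)-\nu|x|^2}\prod_a(1+\bar x_a)^{m_a}\rd x+O(\re^{-c\nu}).
\]
The second equality follows from the orthogonality of monomials and from
\begin{equation}\label{eq:moment}
\Big(\frac\nu\pi\Big)^d\int_{|x|<\delta}|x^j|^2\re^{-\nu|x|^2}\rd x=j!\,\nu^{-|j|}\big(1+O(\re^{-c\nu})\big),\qquad |j|\le c_0\nu,
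\end{equation}
provided that $c_0$ and the ball are small.

Apply Lemma \ref{lem:sj}(a), with parameter $\alpha=m/\nu$, to the phase $F(x,0)-|x|^2+\sum_a\alpha_a\log(1+\bar x_a)$. The integral equals $\re^{\nu\Phi_c(\alpha)}a(\alpha;\nu)$, where $\Phi_c(0)=0$, and $\Phi_c$ and $\log a$ are bounded and holomorphic near $0$. For small $c_0$ this is much larger than the error $O(\re^{-c\nu})$. Hence $D_m\neq0$ and $|\log(D_m/D_0)|\le C|m|$ throughout the ball. The logarithm is holomorphic in $F$ and vanishes at $F=0$, so the Schwarz lemma gives the factor $\|F\|$.
\end{proof}

\subsection{The divisors}\label{sec:div}

The eigenvalues of the normal form are
\[
\lambda_m(Q,\zeta):=\mu(Q)\,\re^{\ri\zeta\ell}\Lambda^mD_m .
\]

\begin{proposition}\label{prop:div}
For almost every real $Q$ near $Q^0$, the following holds for all large $l$. The point $Q$ lies in a polydisc $\mathcal V$ as above. There is $\zeta_l$ near $\zeta_0$ with $\lambda_0(Q,\zeta_l)=1$, and
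\begin{equation}\label{eq:div}
|\lambda_m^{-1}-1|\ge c\,l^{-d-2}\qquad\text{for } 0<|m|\le c_0\nu,\quad |\zeta-\zeta_l|\le l^{-d-4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\vartheta$ be a real function on a cube of side at most $1$. Suppose that one of its partial derivatives has modulus between $t$ and $4t$, for some $t\geq\frac12$. By Fubini's theorem, the set on which $\vartheta$ is within $\epsilon$ of $2\pi\Z$ has measure at most $C\epsilon$.

Apply this to $\vartheta=\omega\cdot m$. The set on which \eqref{eq:dioph} fails has measure $O(L^{-2})$. By the Borel--Cantelli lemma, almost every $Q$ satisfies \eqref{eq:dioph} for all large $L$.

For each $l$, cover the set where \eqref{eq:dioph} holds by at most $L^C$ real cubes, each centred in that set and contained in the concentric half of its polydisc $\mathcal V$. Consider one of them. Since $D_0=1+O(1/\nu)$, Rouch\'e's theorem shows that $\lambda_0(Q,\cdot)-1$ has a single zero $\zeta_l(Q)$ near $\zeta_0$. This zero is simple, and holomorphic in $Q\in\mathcal V$. At $\zeta=\zeta_l(Q)$, and for real $Q$,
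\[
\arg\lambda_m=\vartheta_m(Q):=\omega\cdot m+\Ima\log(D_m/D_0).
\]
By Lemma \ref{lem:eig} and \eqref{eq:bF}, the logarithm is holomorphic on $\mathcal V$ and is $O(L^{-d-5}|m|)$. By Cauchy's estimates, its gradient on the cube is $O(|m|/L)$. So $\partial\vartheta_m/\partial\omega_a=m_a(1+o(1))$ when $m_a$ is the largest component of $m$.

It follows that $\vartheta_m$ is within $l^{-d-2}$ of $2\pi\Z$ only on a set of measure $O(l^{-d-2})$. The union of these sets, over all the cubes and over the $O(l^d)$ values of $m$, has measure $O(L^Cl^{-2})$. This is summable in $l$. So, for almost every $Q$ and all large $l$, every $\vartheta_m$ is at distance at least $l^{-d-2}$ from $2\pi\Z$.

Finally, Cauchy's estimates give $|\partial_\zeta\log\lambda_m|\le Cl$. So $\arg\lambda_m$ changes by $O(l^{-d-3})$ on the disc $|\zeta-\zeta_l|\le l^{-d-4}$. This proves \eqref{eq:div}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

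Fix $Q$ as in Proposition \ref{prop:div}, and let $l$ be large. By Lemmas \ref{lem:group} and \ref{lem:nf}, there is a normalised kernel $\cE$, whose exponent has no terms of weight $L$ or less, such that
\begin{equation}\label{eq:conj}
M_\varrho\circ B\equiv B\circ\cM,\qquad\text{where }\ \cM(z,w):=\mu\,\re^{\ri\zeta\ell}(D\circ\cE)(\Lambda z,w).
\end{equation}
These kernels are holomorphic in $\zeta$, and form bounded families as $l$ varies. Here $D\circ\cE$ means the integral \eqref{eq:comp} itself, with a fixed radius. We use a small constant $\theta>0$, chosen after all the radii and all the constants in the relations $\equiv$, and put $N:=\lfloor\theta^3\nu\rfloor$.

\medskip\noindent
\emph{Step 1: the remainder is small.}
Write $\cE=\re^{\nu\Phi}a$ on a polydisc of fixed radius $\re r$. Then $\Phi-z\cdot w$ vanishes to order $L$ at the origin. Also $a_0-1$ vanishes to order at least $L-1$, and $a_j$ to order at least $L-1-2j$ for $j\ge1$. Use the Schwarz lemma on the polydisc of radius $r$, together with \eqref{eq:symbol} for $J=\lfloor L/2\rfloor$. Since $L/\nu\to0$, this gives $\Phi-z\cdot w=O(\re^{-L})$ and $a-1=O(\re^{-L})$ there. Hence
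\begin{equation}\label{eq:E}
\cE=\re^{\nu z\cdot w}\Big(1+\sum_{\alpha,\gamma}E_{\alpha\gamma}z^\alpha w^\gamma\Big),\qquad |E_{\alpha\gamma}|\le C\,l^{-d-7}\,r^{-|\alpha|-|\gamma|}.
\end{equation}

\medskip\noindent
\emph{Step 2: an exact finite system.}
Let $\mathcal P$ be the space of polynomials $f=\sum f_mz^m$ of degree at most $N$, with the norm $\|f\|_\theta:=\sum|f_m|\theta^{|m|}$. Let $\Pi$ truncate Taylor series at degree $N$. Each $f\in\mathcal P$ defines a functional on holomorphic functions of $w$,
\[
\cL_f\phi:=\sum_mf_m\,\nu^{-|m|}\,\partial_w^m\phi(0).
\]
Cauchy's estimates and the inequality $m!\le N^{|m|}$ give
\begin{equation}\label{eq:Lf}
|\cL_f\phi|\le\|f\|_\theta\,\sup\{|\phi(w)|:\ \max_a|w_a|\le\theta^2\}.
\end{equation}

We have $\cL_f(z^\alpha w^\gamma\re^{\nu z\cdot w})=z^\alpha(\nu^{-1}\partial_z)^\gamma f$. On $\mathcal P$, the operators $\Pi z_a$ and $\nu^{-1}\partial_{z_a}$ have norms at most $\theta$ and $\theta^2$. So, by \eqref{eq:E}, $\|\Pi\cL_f\cE-f\|_\theta\le Cl^{-d-7}\|f\|_\theta$. By \eqref{eq:Dm} and \eqref{eq:moment}, composition with $D$ on the left multiplies the $m$th Taylor coefficient in $z$ by $D_m(1+O(\re^{-c\nu}))$, for $|m|\le N$. Therefore
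\[
(\cL_f\cM)_m=\lambda_m\,(f+Wf)_m,\qquad |m|\le N,
\]
where the linear map $W:\mathcal P\to\mathcal P$ is holomorphic in $\zeta$ and has norm at most $l^{-d-6}$.

We look for $f$ with $f_0=1$ and $\Pi\cL_f\cM=f$. This means that
\begin{equation}\label{eq:system}
(\lambda_m^{-1}-1)f_m=(Wf)_m,\qquad |m|\le N .
\end{equation}
Let $|\zeta-\zeta_l|\le l^{-d-4}$. By \eqref{eq:div}, the equations with $m\ne0$ are solved by a Neumann series. The solution is holomorphic in $\zeta$, and
\begin{equation}\label{eq:f}
\|f-1\|_\theta\le Cl^{-4}.
\end{equation}
In the equation with $m=0$, the right-hand side is $O(l^{-d-6})$. The left-hand side, $\lambda_0^{-1}-1$, vanishes at $\zeta_l$ and has modulus at least $c\,l^{-d-4}$ on the boundary of the disc. By Rouch\'e's theorem this equation too holds at some $\zeta$ in the disc. We fix this $\zeta$, the corresponding $f$, and $k=\kappa+\zeta$.

\medskip\noindent
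\emph{Step 3: the residual is exponentially small.}
Let $g:=\cL_f(I-\cM)=f-\cL_f\cM$. By \eqref{eq:system}, $g$ vanishes to order $N+1\geq\theta^3\nu$ at the origin. The phases of $I$ and $\cM$ have real part at most $|v||w|+C(|v|^3+|w|^3)$. So, by \eqref{eq:Lf},
\begin{equation}\label{eq:gbound}
|g(v)|\le C\exp\nu\big(\sqrt d\,\theta^2|v|+C|v|^3+C\theta^6\big),\qquad|v|\le\delta .
\end{equation}
We take $\delta$ so small that the cubic term here is at most $|v|^2/16$.

On $|v|=\theta$ the right-hand side of \eqref{eq:gbound} is at most $C\re^{C_1\theta^3\nu}$, where $C_1$ does not depend on $\theta$. Put $c_1:=\re^{-C_1-1}$. The Schwarz lemma gives $|g(v)|\le C\re^{-\theta^3\nu}$ for $|v|\le c_1\theta$. For $c_1\theta\le|v|\le\delta$ and small $\theta$, \eqref{eq:gbound} gives $|g(v)|\le C\re^{\nu|v|^2/8}$. Since $c_1^2\theta^2/8\ge\theta^3$ for small $\theta$, the two cases together show that
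\begin{equation}\label{eq:g}
|g(v)|\,\re^{-\nu|v|^2/4}\le C\re^{-\theta^3\nu},\qquad |v|\le\delta .
\end{equation}

\medskip\noindent
\emph{Step 4: the quasimode.}
Define
\[
U_j(x,\cdot):=G_j(x,\varrho\,\cdot)\circ B,\qquad u_j:=\cL_fU_j .
\]
These are exact solutions of the Helmholtz equation with wavenumber $k$. The functions $\re^{-\ri\kappa s}U_j$ are Gaussian families in $(y/\varrho,w)$, uniformly in $s$ and $l$. By \eqref{eq:gauss} and \eqref{eq:Lf}, if $|y|/\varrho$ is less than a small constant then
\begin{equation}\label{eq:decay}
|u_j|\le C\exp\nu\big(d\theta^4-c|y/\varrho|^2\big).
\end{equation}

We next check the boundary conditions for $|\sigma|\le\delta'\varrho$, where $\delta'$ is small and fixed before $\theta$. On $\Sigma_j$ with $j\ge2$, \eqref{eq:match} and \eqref{eq:Lf} give $u_{j-1}+u_j=O(\re^{-c\nu})$. On $\Sigma_1$, let $Y$ be the trace of $\re^{-\ri\kappa e_1\cdot\sigma}U_1$, regarded as a Gaussian family in $(\sigma/\varrho,w)$. By \eqref{eq:match} and \eqref{eq:conj},
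\[
\re^{-\ri\kappa e_1\cdot\sigma}(U_1+U_p)\equiv Y\circ I-Y\circ\cM .
\]
Apply $\cL_f$, and use \eqref{eq:gauss} and \eqref{eq:g}. We obtain
\[
|u_1+u_p|\le\Big(\frac\nu\pi\Big)^d\int_{|v|<\delta}|Y(\sigma/\varrho,\bar v)|\,|g(v)|\,\re^{-\nu|v|^2}\rd v+C\re^{-c\nu}\le C\nu^d\re^{-\theta^3\nu}.
\]
All these bounds persist when the spatial variables have imaginary parts of size $1/\kappa$. So they also hold for derivatives of order at most $2$, with an extra factor $l^C$.

Let $\chi\in C_0^\infty(\R^d)$ equal $1$ near $0$, and have support so small that $\chi(y/\varrho)$ vanishes on the mirrors outside $|\sigma|\le\delta'\varrho$. We fix $\chi$ before $\theta$. Restrict $\chi(y/\varrho)u_j$ to the part of the tube around the $j$th side that lies between $\Sigma_j$ and $\Sigma_{j+1}$, and extend it by zero. For large $l$, the closure of this part meets $\Gamma$ only at its two ends. Let $u^0$ be the sum of these $p$ functions.

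Wherever $\chi(y/\varrho)\ne1$, \eqref{eq:decay} gives $u_j=O(\re^{-\theta^3\nu})$, if $\theta$ is small. Hence $(\Delta+k^2)u^0$, and the $C^2$ norm of the trace of $u^0$ on each mirror, are $O(l^C\re^{-\theta^3\nu})$. Extend the trace on $\Sigma_j$ so that it is constant in the direction $\bn_j$, cut the extension off at distance $\varrho$ from $\Sigma_j$, and subtract it from $u^0$. Doing this for each $j$ gives a smooth function $u$ that vanishes on $\partial\Omega$, is supported within distance $C\varrho$ of the ray, and satisfies
\begin{equation}\label{eq:residual}
\|(\Delta+k^2)u\|_{L^2(\Omega)}\le l^C\re^{-\theta^3\nu}.
\end{equation}

\medskip\noindent
\emph{Step 5: the quasimode is not small.}
On the $j$th side we have $y=0$, and $|U_j|\le C\re^{\nu|w|^2}$ by \eqref{eq:gauss}. For $0<|m|\le N$, use Cauchy's estimates on the polydisc of radius $(|m|/\nu)^{1/2}$. They give
\[
\nu^{-|m|}|\partial_w^mU_j(x,0)|\le C\big(\re^{2d}|m|/\nu\big)^{|m|/2}\le C\theta^{|m|},
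\]
provided that $\re^{2d}\theta\le1$. By \eqref{eq:f}, it follows that on the $j$th side
\[
u_j=U_j(x,0)+O(l^{-4})=\re^{\ri\kappa s}\alpha_j(s)+o(1),
\]
where $\alpha_j$ is bounded in $C^1$ and bounded away from zero.

Choose a closed subinterval of the interior of the first side. If $p>2$, we can choose it to miss the other sides, and then $u=u_1$ near it for large $l$. If $p=2$, then $u=u_1+u_2$ near it. In that case the two terms oscillate in opposite directions, and so are asymptotically orthogonal on the interval. In both cases $|u|\ge c$ at some point of the interval. Near that point $u$ is an exact solution, so the interior estimate on a ball of radius $1/\kappa$ gives $\|u\|_{L^2(\Omega)}\ge c\kappa^{-n/2}$.

Put $k_l:=\Rea k=2\pi l/\ell+O(1)$. The ray lies in the convex hull of $\Gamma$, so for each $R>R_\Gamma$ the support of $u$ lies in $B_R$ once $l$ is large. By \eqref{eq:quasi} and \eqref{eq:residual},
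\[
C_{k_l,R}\ge l^{-C}\re^{\theta^3\nu}.
\]
By \eqref{eq:param}, $\nu\ge c\,k_l(\log k_l)^{-4n-16}$. This proves \eqref{eq:main}. \qed

\subsection{Proofs of Theorem \ref{thm:every} and Corollary \ref{cor:generic}}\label{sec:smooth}

We first note that a smooth mirror can be made analytic by a small perturbation. Replace $g_j$, on a sufficiently small neighbourhood of $0$, by its Taylor polynomial of degree $r+2$. The change is as small as we please in $C^r$, and it does not alter $Q$.

\begin{proof}[Proof of Theorem \ref{thm:every}]
The idea is to move the mirrors onto nodal surfaces of a Gaussian beam. By the remark above and Lemma \ref{lem:sub}, we may replace $\Gamma$ by a nearby obstacle whose two mirrors are analytic, and for which $\Lambda^m\ne1$ for all non-zero $m\in\Z^d$. Choose $r\ge2$ so that $\mathcal U$ contains all sufficiently $C^r$-small perturbations of this obstacle.

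Apply Proposition \ref{prop:mono} with $\zeta=0$ and $k=\kappa$ arbitrary. Without rescaling, solve \eqref{eq:homol} weight by weight up to the fixed weight $r$. This gives a kernel $B$. Write
\[
(G_j\circ B)(x,0)=\re^{\ri k\phi_j(x)}a_j(x;k),\qquad j=1,2 .
\]
These are exact solutions in a fixed tube around the ray, travelling in opposite directions. The $a_j$ are elliptic symbols. The $\phi_j$ solve the eikonal equation and satisfy $\Ima\phi_j\ge c|y|^2$. Since $D(z,0)$ does not depend on $z$, \eqref{eq:match} shows that $\phi_1-\phi_2$ equals a real constant plus $O(|\sigma|^{r+1})$ on each mirror.

These properties determine the Taylor series of $(\phi_1,\phi_2)$ along the ray up to degree $r$, apart from real constants (cf.\ \cite{Ralston}). Indeed, the quadratic terms define a positive complex Lagrangian plane that is invariant under $P$. There is only one such plane, because the eigenvalues of $P$ are simple. Suppose that two such pairs first differ in degree $i$, where $3\le i\le r$. Linearising the eikonal equation shows that the leading part of the difference is a $P$-invariant homogeneous polynomial on that plane. It vanishes because $\Lambda^m\ne1$ for $m\neq0$.

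The pair $(-\bar\phi_2,-\bar\phi_1)$ has the same properties, and so the same Taylor series. It follows that $\Rea\phi_1$ is constant on each mirror, up to $O(|\sigma|^{r+1})$. In other words, the level set of $\Rea\phi_1$ through $x_j$ is the graph of a function $\tilde g_j=g_j+O(|\sigma|^{r+1})$.

The real solution $u^0:=\Ima(\re^{\ri k\phi_1}a_1)$ vanishes wherever $\Rea\phi_1+k^{-1}\arg a_1\in\pi k^{-1}\Z$. On the ray, $\nabla\Rea\phi_1=e_1$. By the implicit function theorem, for every large $k$ the function $u^0$ vanishes on the graph of some $g_j^k$ with $g_j^k-\tilde g_j=O(1/k)$ in $C^r$, on a fixed neighbourhood of $0$.

Let $\chi\in C_0^\infty(B_2)$ equal $1$ on $B_1$. Replace $g_j$ by $g_j+\chi(\sigma/\epsilon)(g_j^k-g_j)$. The change has $C^r$ norm at most $C\epsilon+C_\epsilon/k$. So the new obstacle lies in $\mathcal U$, if we fix $\epsilon$ small and then take $k$ large. Let $u$ be the restriction of $\chi(2y/\epsilon)u^0$ to the region between the new mirrors. Then $u$ vanishes on the new boundary and is supported in $B_R$, for small $\epsilon$. Also
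\[
\|(\Delta+k^2)u\|_{L^2}\le Ck\,\re^{-c\epsilon^2k},\qquad \|u\|_{L^2}\ge c\,k^{-d/4}.
\]
The theorem follows from \eqref{eq:quasi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Let $H(k):=k(\log k)^{-4n-17}$ in case (i), and $H(k):=\varepsilon(k)k$ in case (ii). For $j\ge2$, let $\mathcal G_j$ be the set of $\Gamma\in\cO$ with the following property. There are a real $k>j$ and a function $u\in C^\infty(\overline\Omega)$, vanishing on $\partial\Omega$ and compactly supported in $B_{R_\Gamma+1/j}$, such that
\[
\|(\Delta+k^2)u\|_{L^2}<\re^{-H(k)}\|u\|_{L^2}.
\]
The set $\mathcal G_j$ is open, since $u$ can be transported to nearby obstacles by diffeomorphisms that are $C^2$-close to the identity.

In case (i), $\mathcal G_j$ is dense in $\cO_{\rm ell}$. To see this, make the mirrors analytic, add suitable small quadratic forms to the $g_j$ near the reflection points, and take the quasimode of \S\ref{sec:proof} with $l$ large. In case (ii), $\mathcal G_j$ is dense in $\cO_2$, by the proof of Theorem \ref{thm:every}. So $\bigcap_j\mathcal G_j$ is residual in the relevant open set. If $\Gamma$ lies in this intersection and $R>R_\Gamma$, then $C_{k,R}>\re^{H(k)}$ for arbitrarily large $k$, because $u=-R(k)(\Delta+k^2)u$.
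\end{proof}

\end{document}
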